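\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{crl}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newenvironment{pf}{\par{\it Proof:}}{\hfill$\Box$\par}

\def\ov#1{\overline{#1}}
\def\wt#1{\widetilde{#1}}
\def\ti#1{\tilde{#1}}
\def\A{{\mathcal A}}
\def\C{{\mathbb C}}
\def\cC{{\mathcal C}}
\def\cM{{\mathcal M}}
\def\cR{{\mathcal R}}
\def\M{{\mathfrak M}}
\def\N{{\mathfrak N}}
\def\O{{\mathcal O}}
\def\P{{\mathbb P}}
\def\Pn{\P^n}
\def\la{\lambda}
\def\om{\omega}
\def\si{\sigma}
\def\ze{\zeta}
\def\Si{\Sigma}
\def\lra{\longrightarrow}
\def\Bl{\textnormal{Bl}}
\def\ev{\textnormal{ev}}
\def\pre{\textnormal{pre}}
\def\red{\textnormal{red}}

\begin{document}

\title{A Short Proof of the Desingularization Theorem for\\
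the Moduli Space of Genus-One Stable Maps into $\Pn$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a short algebraic proof of the theorem of Vakil and Zinger that a natural
sequence of blowups desingularizes the main component of $\ov\M_{1,k}(\Pn,d)$.
By the residue theorem, this moduli space is locally cut out by $n$ equations
associated with a rooted tree. Each blowup produces equations of the same kind,
for the tree with one edge contracted. The smoothness of the end result and of
every blowup locus, the independence of the ordering, the compatibility with linear
subspaces, and the connectedness of the fibers all follow from this one computation,
for any number of marked points.
\end{abstract}

{\setlength{\parskip}{0pt}\tableofcontents}

\section{Introduction}
\label{intro_sec}

\subsection{Background and Earlier Proofs}
\label{background_subs}

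The moduli space $\ov\M_{1,k}(\Pn,d)$ of genus-one degree-$d$ stable maps with
$k$ marked points is in general reducible. Its main component $\ov\M_{1,k}^0(\Pn,d)$,
the closure of the locus of maps with smooth domains, is in general singular.
Vakil and Zinger~\cite{VZ} showed that it becomes smooth if the loci of maps that
contract a genus-one curve are blown up in a suitable order. Their theorem underlies
Zinger's computation of the genus-one Gromov-Witten invariants of the quintic
threefold~\cite{Z2}.

The proof in~\cite{VZ} takes its local input from analytic gluing results,
in particular~\cite{Z1}. It then runs three auxiliary blowup constructions and
an induction with fifteen assumptions.

The closest predecessor of the present paper is the algebraic proof of
Hu and Li~\cite{HL}, which is written for $k\!=\!0$. They derive local equations for
the moduli space from a structure theorem for a direct image sheaf, blow up the Artin
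stack of weighted curves, and form a fiber product. The equations are followed through
the blowups by means of several operations on weighted trees.
Ranganathan, Santos-Parker, and Wise~\cite{RSW} proceed differently. They use
logarithmic structures and contractions to elliptic singularities to set up
an unobstructed moduli problem, and then compare it with the blowup.
Another modular description, building on~\cite{HL}, is due to Hu and Niu~\cite{HN}.
The blowups of sheaves in~\cite{CMMP} exist in every genus and require no local
equations, but they need not produce a smooth space.

Our proof shortens both halves of the argument of~\cite{HL}.
First, we obtain the local equations from the residue theorem and a count of degrees,
Lemmas~\ref{residue_lmm} and~\ref{omega_lmm}. These take the place of the analysis
of the direct image sheaf in \cite[Section~4]{HL}.
Second, we compute the ordinary blowup of the singular moduli space itself.
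Both~\cite{VZ} and~\cite{HL} work with larger spaces, which retain the extra components
and inside of which the main component must be located. Under the ordinary blowup,
the class of local equations reproduces itself; see Lemma~\ref{blowup_lmm}.
The induction thus has a single assumption, and it keeps no record of the exceptional
divisors or of the main component. No result of the papers mentioned above is used.

\subsection{Description of the Blowup Sequence}
\label{descr_subs}

Fix integers $n,d\!\ge\!1$ and $k\!\ge\!0$. Following~\cite{VZ}, let
$$\A_1(d,k)=\big\{(m;J_P,J_B)\!:\ 1\!\le\!m\!\le\!d,\
J_P\!\sqcup\!J_B\!=\!\{1,\ldots,k\}\big\}.$$
For an element $\si\!=\!(m;J_P,J_B)$ of this set, a stable map belongs to
$\M_{1,\si}(\Pn,d)$ if\\
${}\quad$ (i) its domain is a smooth genus-one curve with $m$ copies of $\P^1$
attached to it;\\
${}\quad$ (ii) it is constant on the genus-one component and on no other component;\\
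${}\quad$ (iii) $J_P$ is the set of marked points on the genus-one component.\\
We give the closure $\ov\M_{1,\si}(\Pn,d)$ of this locus, as well as
$\ov\M_{1,k}^0(\Pn,d)$, the reduced structure. The set $\A_1(d,k)$ is partially
ordered: for distinct elements,
$$(m;J_P,J_B)\prec(m';J_P',J_B')\qquad\hbox{if}\qquad
m\le m'\quad\hbox{and}\quad J_P\subseteq J_P'.$$

Choose a total ordering $<$ extending $\prec$. Starting from $\ov\M_{1,k}(\Pn,d)$,
go through $\A_1(d,k)$ in increasing order, and at the step~$\si$ blow up the proper
transform of $\ov\M_{1,\si}(\Pn,d)$. Let
$$\ti\pi\!:\wt\M_{1,k}^0(\Pn,d)\lra\ov\M_{1,k}^0(\Pn,d)$$
be the proper transform of the main component after the last step, with its projection.

\begin{thm}[{\cite[Theorem 1.1]{VZ}}]
\label{main_thm}
Let $n$, $d$, $k$, and $<$ be as above.\\
(1) The stack $\wt\M_{1,k}^0(\Pn,d)$ is smooth and does not depend on~$<$.\\
(2) For a linear subspace $\P^{n'}\!\subset\!\Pn$, the inclusion of
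$\ov\M_{1,k}^0(\P^{n'},d)$ into $\ov\M_{1,k}^0(\Pn,d)$ lifts to a closed embedding
$$\wt\M_{1,k}^0(\P^{n'},d)\lra\wt\M_{1,k}^0(\Pn,d)$$
with image $\ti\pi^{-1}\big(\ov\M_{1,k}^0(\P^{n'},d)\big)$.\\
(3) At each step, the locus being blown up is smooth.\\
(4) Every fiber of $\ti\pi$ is connected.
\end{thm}

The proof also yields the first statement of \cite[Theorem~1.2]{VZ}.
We do not revisit the other statements of that theorem or the localization data
of~\cite{VZ}.

\begin{crl}
\label{sheaf_crl}
Let $\pi$ and $\ev$ be the projection and the evaluation map of the universal curve
pulled back to $\wt\M_{1,k}^0(\Pn,d)$. For every $a\!\ge\!1$, the sheaf
$\pi_*\ev^*\O_{\Pn}(a)$ is locally free of rank~$da$.
\end{crl}

\subsection{Outline of the Proof}
\label{outline_subs}

A map from a nodal curve into $\Pn$ which meets the hyperplane at infinity
transversally at $q_1,\ldots,q_d$ is a $\C^n$-valued function with simple poles at
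these points. Up to a constant, it is determined by its polar parts
$w_1,\ldots,w_d\!\in\!\C^n$. In genus one, these are subject to the single condition
$$\om(q_1)w_1+\ldots+\om(q_d)w_d=0,$$
where $\om$ is the holomorphic differential. In a versal family of curves, $\om$
vanishes to first order along each rational tail. Thus, $\om(q_i)$ is the product of
the smoothing parameters of the nodes between $q_i$ and the genus-one part of the curve.
This is made precise in Section~\ref{local_sec}.

The effect of a blowup on such an equation is computed in Section~\ref{tree_sec}.
A typical example is
$$x_1w_1+x_2x_3w_2+x_2x_4w_3=0,$$
to be blown up along $x_1\!=\!x_2\!=\!0$. In the two standard charts, the blowup is
given by
$$w_1+x_2'x_3w_2+x_2'x_4w_3=0\qquad\hbox{and}\qquad x_1'w_1+x_3w_2+x_4w_3=0.$$
These are again equations of the same kind. The first defines a smooth variety,
and the second does so after one more blowup. In Section~\ref{proof_sec}, we iterate
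this computation and deduce Theorem~\ref{main_thm} and Corollary~\ref{sheaf_crl}.

Several of the ingredients are known. The use of a transverse hyperplane goes back
to~\cite{FP}, and we follow \cite[Subsection~2.3]{HL}. The local equations are
a form of those in~\cite{HL}, which have an analytic antecedent in~\cite{Z1}.
Our contraction of an edge is the advancing of a vertex in~\cite{HL} with the
exceptional factor discarded. Our cuts are the traverse sections of~\cite{HLN},
where they are also used to organize blowups. The vanishing of $\om$ on rational tails
is classical and appears in \cite[Subsection~2.2]{VZ}. Residue conditions are applied
to genus-one singularities in~\cite{RSW2}. The linear dependence in
Definition~\ref{good_dfn} is a form of the smoothability condition of
\cite[Lemma~5.9]{V} and~\cite{Z1}.

Throughout the paper, schemes and stacks are over~$\C$, and points are $\C$-points.
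Besides the existence of the stack of stable maps, we use only general facts about
blowups and families of nodal curves. They are stated in
Subsections~\ref{treeprelim_subs} and~\ref{curve_subs}.

\section{Blowups of Tree Models}
\label{tree_sec}

\subsection{Blowups and Trees}
\label{treeprelim_subs}

In this section we introduce the local models and compute their blowups.
We need two standard facts; see \cite[Section~IV.2]{EH}.\\
${}\quad$ ($B1$) Blowing up commutes with flat base change.\\
${}\quad$ ($B2$) If $X$ and $Z$ are closed subschemes of $Y$, then $\Bl_{X\cap Z}X$ is
the scheme-theoretic closure of $X\!-\!Z$ in $\Bl_ZY$.
In particular, $Y\!-\!Z$ is dense in $\Bl_ZY$.\\
By ($B1$), blowups of stacks can be computed on smooth covers. We will also use that
taking preimages under a smooth morphism preserves reducedness and commutes with closures.

{\it Remark:} We give $\ov\M_{1,k}(\Pn,d)$ its usual stack structure, while \cite{VZ}
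starts from the reduced one. If $Z$ is reduced, then
$\Bl_Z(Y_{\red})\!=\!(\Bl_ZY)_{\red}$ by~($B2$). The two conventions therefore lead to
the same blowup loci and the same space $\wt\M_{1,k}^0(\Pn,d)$.

By a {\tt tree} $T$ we mean a finite rooted tree with $d$ legs, numbered $1,\ldots,d$
and attached to arbitrary vertices. Let $E$ be the set of its edges; legs do not count
as edges. Let $P_i\!\subset\!E$ be the path from the root to the vertex carrying the
$i$-th leg, ordered away from the root. We require every edge to lie on some~$P_i$.

A {\tt cut} is a subset $S\!\subset\!E$ which contains exactly one edge of each~$P_i$.
For distinct cuts, we write $S\!<\!S'$ if on each $P_i$ the edge of $S$ precedes or equals
the edge of~$S'$. If some $P_i$ is empty, there are no cuts. Otherwise, the set $R$ of
the edges at the root is the smallest cut. For $e\!\in\!R$, let $T/e$ be the tree obtained
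by contracting~$e$. Its paths are $P_i\!-\!\{e\}$. Its cuts are the cuts of $T$ that
do not contain~$e$, with the same ordering.

The {\tt model} of $T$ is the subscheme
\begin{equation}\label{model_e}
X_T=\Big\{(x,w)\!\in\!\C^E\!\times\!(\C^n)^d\!:\ \sum_{i=1}^d\ze_iw_i=0\Big\},
\qquad\hbox{where}\quad \ze_i=\prod_{e\in P_i}x_e.
\end{equation}
For every cut $S$, it contains the linear space
$$X_{T,S}=\big\{(x,w)\!:\ x_e\!=\!0~~\forall\,e\!\in\!S\big\}.$$
If $T$ has no cuts, then $\ze_i\!=\!1$ for some $i$. We can then solve for $w_i$,
and $X_T$ is an affine space.

\subsection{A Blowup of a Tree Model}
\label{treebl_subs}

Suppose $T$ has cuts. Let $\wt X_T$ be the blowup of $X_T$ along $X_{T,R}$.
It is a subscheme of $X_T\!\times\!\P(\C^R)$. We denote the homogeneous coordinates on
the second factor by $y_e$, with $e\!\in\!R$, and the open subscheme of $\wt X_T$ on which
$y_e\!\neq\!0$ by~$V_e$.

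\begin{lmm}
\label{blowup_lmm}
For each $e\!\in\!R$, there is an isomorphism $V_e\!\cong\!\C\!\times\!X_{T/e}$ under
which the blowdown map $(t,x',w)\!\mapsto\!(x,w)$ is given by
\begin{equation}\label{subst_e}
x_e=t,\qquad x_f=tx_f'\quad\hbox{if}~f\!\in\!R\!-\!\{e\},\qquad
x_f=x_f'\quad\hbox{if}~f\!\not\in\!R.
\end{equation}
The proper transform of $X_{T,S}$ meets $V_e$ in $\C\!\times\!X_{T/e,S}$ if
$e\!\not\in\!S$ and is disjoint from $V_e$ if $e\!\in\!S$.
\end{lmm}

\begin{pf}
The formulas \eqref{subst_e}, with $x_f'\!=\!y_f/y_e$ for $f\!\in\!R\!-\!\{e\}$, describe
the standard chart of the blowup of the ambient affine space along $X_{T,R}$.
Every $P_i$ contains exactly one edge of~$R$. Thus,
\begin{equation}\label{factor_e}
\ze_i=t\,\ze_i'\qquad\forall\,i,
\end{equation}
where the $\ze_i'$ are the monomials of $T/e$. Away from the exceptional divisor
$t\!=\!0$, the preimage of $X_T$ is therefore $\C^*\!\times\!X_{T/e}$.
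Its scheme-theoretic closure is $\C\!\times\!X_{T/e}$, and this is $V_e$ by~($B2$).
Likewise, away from $t\!=\!0$ the preimage of $X_{T,S}$ is
$\C^*\!\times\!X_{T/e,S}$ if $e\!\not\in\!S$ and is empty if $e\!\in\!S$.
\end{pf}

The rest of this subsection is needed only for (4) of Theorem~\ref{main_thm}.
For an edge $e$, let
$$v_e=\sum_{i:\,e\in P_i}\Big(\prod_{f\in P_i~\textnormal{after}~e}\!\!\!x_f\Big)w_i.$$
These $\C^n$-valued functions do not involve the variables $x_f$ with $f\!\in\!R$.
For any cut $S$,
\begin{equation}\label{regroup_e}
\sum_{i=1}^d\ze_iw_i=\sum_{e\in S}\mu_ev_e,
\end{equation}
where $\mu_e$ is the product of the variables $x_f$ from the root up to and including~$e$.
The equation of $V_e$ reads $\sum_{f\in R}(y_f/y_e)v_f\!=\!0$. Thus, the fiber of
$\wt X_T$ over a point $p\!\in\!X_{T,R}$ is the linear space
\begin{equation}\label{fiber_e}
\Big\{[y]\!\in\!\P(\C^R)\!:\ \sum_{f\in R}y_fv_f(p)=0\Big\}.
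\end{equation}

\begin{dfn}
\label{good_dfn}
A point $p\!\in\!X_T$ is {\tt good} if either $T$ has no cuts or there is a cut $N$
such that $p\!\in\!X_{T,N}$, every edge of $N$ is the last edge of some $P_i$,
and the vectors $v_f(p)$ with $f\!\in\!N$ are linearly dependent.
\end{dfn}

\begin{lmm}
\label{good_lmm}
If $T$ has cuts and $p\!\in\!X_T$ is good, the fiber of $\wt X_T$ over $p$ is
a nonempty projective space. Each of its points lies in some $V_e$ and projects from
there to a good point of~$X_{T/e}$.
\end{lmm}

\begin{pf}
If $p\!\not\in\!X_{T,R}$, the fiber is a point. Otherwise, it is \eqref{fiber_e},
which is nonempty by assumption if $R\!=\!N$. If $R\!\neq\!N$, pick $e\!\in\!R\!-\!N$.
Every path through $e$ has a later edge in~$N$. Thus $v_e(p)\!=\!0$, and
\eqref{fiber_e} is again nonempty.

Let $(p,[y])$ be a point of the fiber. If $y_e\!\neq\!0$ for some $e\!\in\!R\!\cap\!N$,
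then $P_i\!=\!\{e\}$ for some $i$, and $T/e$ has no cuts. Otherwise, pick any $e$ with
$y_e\!\neq\!0$. Then $N$ is a cut of $T/e$ and still consists of last edges.
For $f\!\in\!N$, the coordinate $x_f'$ is $y_f/y_e$ or $x_f$, and so vanishes at our point.
The vectors $v_f$ with $f\!\in\!N$ are unchanged.
\end{pf}

\section{Local Structure of the Moduli Space of Genus-One Maps}
\label{local_sec}

\subsection{Functions and Differentials on Genus-One Curves}
\label{curve_subs}

In this subsection, a {\tt curve} is a connected projective nodal curve of arithmetic
genus one. If $\pi\!:\cC\!\lra\!Y$ is a family of curves with dualizing sheaf $\om_{\pi}$,
then $\pi_*\om_{\pi}$ is a line bundle. Its formation commutes with base change, and it is
Serre dual to $R^1\pi_*\O_{\cC}$; see \cite[Section~1]{DM}.

Suppose $Y$ is affine and $\om$ generates $\pi_*\om_{\pi}$. Let $s,q_1,\ldots,q_r$ be
disjoint sections in the smooth locus of $\pi$ and put $D\!=\!q_1\!+\!\ldots\!+\!q_r$.
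Suppose $\theta_i$ generates the line bundle $\om_{\pi}|_{q_i}$, and write
$\om|_{q_i}\!=\!g_i\theta_i$ with $g_i\!\in\!\O(Y)$. The polar part of
$h\!\in\!H^0(\cC;\O(D))$ along $q_i$ is a section of $\O(D)|_{q_i}$, which is dual to
$\om_{\pi}|_{q_i}$ via the residue. We denote its value on $\theta_i$ by $w_i(h)$.

\begin{lmm}
\label{residue_lmm}
The map $h\mapsto(h\!\circ\!s,w_1(h),\ldots,w_r(h))$ is an isomorphism
$$H^0\big(\cC;\O(D)\big)\lra
\Big\{(c,w_1,\ldots,w_r)\!\in\!\O(Y)^{r+1}\!:\ \sum_{i=1}^r g_iw_i=0\Big\}.$$
\end{lmm}

\begin{pf}
The inclusion of $\O_{\cC}$ into $\O(D)$ gives an exact sequence
$$0\lra\O(Y)\lra H^0\big(\cC;\O(D)\big)\stackrel{w}{\lra}\O(Y)^r
\stackrel{\delta}{\lra}H^1(\cC;\O_{\cC}).$$
Evaluation along $s$ is a left inverse of the first map. By Serre duality, multiplication
by $\om$ is an isomorphism from $H^1(\cC;\O_{\cC})$ to $H^1(\cC;\om_{\pi})\!=\!\O(Y)$.
It takes $\delta(w)$ to the coboundary of the section of $\om_{\pi}(D)|_D$ with
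residues~$g_iw_i$. Up to sign, this coboundary is the sum of the residues.
\end{pf}

We next compute the coefficients $g_i$ in a versal family. The stack $\cM_{1,r}^{\pre}$
of curves with $r$ distinct smooth marked points, with no stability condition,
is algebraic and smooth. For every such pointed curve~$C$, deformation theory provides
a smooth affine variety $B$, a point $0\!\in\!B$, and a family $\pi\!:\cC\!\lra\!B$
of pointed curves with $\cC_0\!=\!C$ and with the following properties;
see \cite[Section~1]{DM}, \cite[Chapters~X and~XI]{ACG}, and~\cite{Be}.\\
${}\quad$ ($D1$) The morphism $B\!\lra\!\cM_{1,r}^{\pre}$ and the total space $\cC$
are smooth.\\
${}\quad$ ($D2$) There are functions $x_e$ on $B$, indexed by the nodes $e$ of $C$,
which vanish at $0$ and have everywhere independent differentials. Near $e$, the family is
\'etale-locally $\{\alpha\beta\!=\!x_e\}\!\subset\!\C^2\!\times\!B$.\\
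${}\quad$ ($D3$) The node $e$ persists precisely over $\{x_e\!=\!0\}$. The marked dual
graph of $\cC_b$ is obtained from that of $C$ by contracting the edges with
$x_e(b)\!\neq\!0$.\\
We freely replace $B$ by an affine \'etale neighborhood of~$0$. In particular, we can
assume that $\pi_*\om_{\pi}$ has a generator~$\om$.

The {\tt core} of $C$ is its smallest connected subcurve of genus one. It is a smooth curve
or a cycle of one or more rational curves. Every node $e$ of $C$ which is not a node of
the core is separating, and cuts off a genus-zero subcurve $C_e$, the {\tt tail} of~$e$.

\begin{lmm}
\label{omega_lmm}
Let $q$ be a smooth point of $C$. On a neighborhood of $q$ in $\cC$, the section $\om$
is a generator of $\om_{\pi}$ multiplied by $\prod x_e$, where the product is over
the separating nodes $e$ with $q\!\in\!C_e$.
\end{lmm}

\begin{pf}
For a separating node $e$, the divisor of $x_e$ on $\cC$ is $\cR_e\!+\!\cR_e'$, where
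$\cR_e$ is the family of genus-zero sides of this node and $\cR_e'$ is the family of
genus-one sides. On a connected nodal curve of genus zero, a differential with at most
one simple pole is zero. Thus, $\om$ vanishes on the reduced divisor
$\cR\!=\!\sum_e\cR_e$ and defines a section $\om'$ of $\om_{\pi}(-\cR)$.

The line bundle $\O(\cR_e)\!\cong\!\O(-\cR_e')$ has degree $1$ on the component of $C$
just before $e$, as seen from the core, degree $-1$ on the component just after $e$,
and degree $0$ on all other components. Suppose a component $\Si$ has $\nu$ separating nodes
leading away from the core. The degree of $\O(\cR)$ on $\Si$ is then $\nu$ if $\Si$ is
in the core and $\nu\!-\!1$ otherwise. This is also the degree of $\om_{\pi}$ on~$\Si$.
Therefore, on each component of $C$ the section $\om'$ vanishes either identically or
nowhere. Since $C$ is connected and $\om|_C\!\neq\!0$, it vanishes nowhere on~$C$.
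Hence the divisor of $\om$ is $\cR$ near~$C$. Near $q$, the divisor $\cR_e$ is defined
by $x_e$ if $q\!\in\!C_e$ and is empty otherwise.
\end{pf}

\subsection{Initial Charts}
\label{chart_subs}

We now formulate the inductive assumption and verify it before the first blowup.
From here on, we abbreviate $\ov\M_{1,k}(\Pn,d)$, $\ov\M_{1,k}^0(\Pn,d)$,
$\ov\M_{1,\si}(\Pn,d)$, and $\wt\M_{1,k}^0(\Pn,d)$ as
$\ov\M$, $\ov\M^0$, $\ov\M_{\si}$, and~$\wt\M^0$.

\begin{dfn}
\label{chart_dfn}
Let $\N$ be a stack with reduced closed substacks $Z_{\si}$ indexed by a subset $\A$
of $\A_1(d,k)$. A {\tt chart} consists of a tree $T$, a scheme $U$ with smooth morphisms
$$\N\longleftarrow U\lra X_T,$$
and a label $\la(S)\!\in\!\A$ for each cut $S$ of $T$, such that\\
${}\quad$ ($C1$) if $S\!<\!S'$, then $\la(S)\!\prec\!\la(S')$;\\
${}\quad$ ($C2$) for each $\si\!\in\!\A$, the preimage of $Z_{\si}$ in $U$ is, as a set,
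the union of the subschemes $U_S$ with $\la(S)\!=\!\si$, where $U_S$ denotes
the preimage of $X_{T,S}$.
\end{dfn}

\begin{prp}
\label{initial_prp}
The stack $\ov\M$, with the substacks $\ov\M_{\si}$ for $\si\!\in\!\A_1(d,k)$, is covered
by charts. Furthermore, the complement of these substacks is contained in $\ov\M^0$.
\end{prp}

\begin{pf}
(1) Let $u\!:C\!\lra\!\Pn$ be a point of $\ov\M$. By Bertini's theorem, there is
a hyperplane $H$ such that $u^{-1}(H)$ is a sum of distinct unmarked smooth points
$q_1,\ldots,q_d$. A component of $C$ is contracted if and only if it contains no~$q_i$.
Choose homogeneous coordinates $z_0,\ldots,z_n$ with $H\!=\!\{z_0\!=\!0\}$.

Let $\cC\!\lra\!B$ be a family as in ($D1$)-($D3$) for $C$ with its $k$ marked points and
the points~$q_i$. We can assume that its smooth locus has a section $s$ disjoint from
the sections~$q_i$. In the dual graph of $C$, collapse the core to a root, attach
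a leg for each $q_i$, and delete the branches that carry no legs. The result is a tree $T$
with $P_i\!=\!\{e\!:q_i\!\in\!C_e\}$. By Lemma~\ref{omega_lmm}, after shrinking $B$ we have
$$\om|_{q_i}=\ze_i\theta_i,$$
where $\theta_i$ generates $\om_{\pi}|_{q_i}$ and $\ze_i$ is as in~\eqref{model_e}.

(2) The stable maps for which the preimage of $H$ is a sum of distinct unmarked smooth
points form an open substack of~$\ov\M$. Let $\M^H$ be its \'etale cover given by
ordering these points, and put
$$U=B\times_{\cM_{1,k+d}^{\pre}}\M^H.$$
By ($D1$), the morphism $U\!\lra\!\ov\M$ is smooth. The map $u$ defines a point
$p\!\in\!U$ over $0\!\in\!B$.

For an affine $B$-scheme $Y$, a $B$-morphism $Y\!\lra\!U$ is a stable map
$\cC_Y\!\lra\!\Pn$ that pulls $H$ back to $D\!=\!\sum q_i$. Such a map is uniquely of the form
$[1,h_1,\ldots,h_n]$ with $h_j\!\in\!H^0(\cC_Y;\O(D))$. Conversely, such sections
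define a map if and only if each vector $w_i\!=\!(w_i(h_1),\ldots,w_i(h_n))$ vanishes
nowhere, and stability is an open condition. By Lemma~\ref{residue_lmm},
$U$ is therefore an open subscheme of
\begin{equation}\label{U_e}
\Big\{(b,c,w)\!\in\!B\!\times\!\C^n\!\times\!(\C^n)^d\!:\ \sum_{i=1}^d\ze_i(b)w_i=0\Big\}
=(B\!\times\!\C^n)\times_{\C^E}X_T.
\end{equation}
By ($D2$), the projection $U\!\lra\!X_T$ is smooth.

(3) For a cut $S$, put $\la(S)\!=\!(|S|;J_P,J_B)$, where $J_B$ is the set of the marked points
of $u$ that lie on the tails $C_e$ with $e\!\in\!S$. By ($D3$), a point $(b,c,w)$ of $U$ maps into
$\M_{1,\si}(\Pn,d)$ if and only if the nodes $e$ of $C$ with $x_e(b)\!=\!0$ form a cut $S$
with $\la(S)\!=\!\si$. For a given $S$, these points are dense in $U_S$, because $U_S$ is
open in
$$\big\{b\!\in\!B\!:x_e(b)\!=\!0~~\forall\,e\!\in\!S\big\}\times\C^n\times(\C^n)^d.$$
Taking closures, we obtain ($C2$).

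Suppose $S\!<\!S'$. Each tail of $S'$ lies in exactly one tail of $S$, and each tail of
$S$ contains a tail of~$S'$. Thus, either $\la(S)\!\prec\!\la(S')$ or
$\la(S)\!=\!\la(S')$. In the second case, each tail $C_e$ of $S$ contains exactly one tail
$C_{e'}$ of $S'$, and $e\!\neq\!e'$ for some~$e$. The closure of $C_e\!-\!C_{e'}$ then
contains no marked point and no~$q_i$. It is thus a contracted unmarked genus-zero curve
which meets the rest of $C$ at only two points. This contradicts the stability of $u$ and
proves~($C1$).

(4) The point $p$ lies in every $U_S$. If $u$ lies in no $\ov\M_{\si}$, then $T$ has
no cuts, and so $\ze_i\!=\!1$ for some~$i$. By~\eqref{U_e}, $U\!\lra\!B$ is then smooth.
Thus, maps with smooth domains are dense in $U$, and $u\!\in\!\ov\M^0$.
\end{pf}

\section{Proofs of Theorem~\ref{main_thm} and Corollary~\ref{sheaf_crl}}
\label{proof_sec}

\subsection{Inductive Step and Smoothness}
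\label{induction_subs}

In this subsection, we show that charts persist under the blowups and deduce (1) and~(3)
of Theorem~\ref{main_thm}.

\begin{prp}
\label{step_prp}
Suppose $\N$, with the substacks $\{Z_{\tau}\}_{\tau\in\A}$, is covered by charts and
$\si$ is a minimal element of $(\A,\prec)$.\\
(1) The substack $Z_{\si}$ is smooth. It is disjoint from $Z_{\tau}$ for every other
minimal element~$\tau$.\\
(2) The stack $\Bl_{Z_{\si}}\N$, with the proper transforms of $Z_{\tau}$ for
$\tau\!\in\!\A\!-\!\{\si\}$, is covered by charts.
\end{prp}

\begin{pf}
Let $U$ be a chart. By ($C1$), only the smallest cut $R$ can be labeled by a minimal
element of~$\A$. If $\si$ is not a label, the preimage of $Z_{\si}$ in $U$ is empty.
Otherwise, $\si\!=\!\la(R)$ and this preimage, being reduced, is the smooth scheme~$U_R$.
In that case no other minimal element is a label. This proves~(1).

If $\si$ is not a label, $U$ is also a chart for the blowup. If $\si\!=\!\la(R)$,
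two applications of ($B1$) give
$$U\times_{\N}\Bl_{Z_{\si}}\N=\Bl_{U_R}U=U\times_{X_T}\wt X_T.$$
This scheme is covered by the open subschemes $U^e\!=\!U\!\times_{X_T}\!V_e$ with
$e\!\in\!R$. Each of them is smooth over $\Bl_{Z_{\si}}\N$ and, by Lemma~\ref{blowup_lmm},
over $X_{T/e}$. The cuts of $T/e$ are cuts of $T$ other than $R$, and we keep their labels.
Then ($C1$) still holds, and ($C2$) follows from the last statement of
Lemma~\ref{blowup_lmm}.
\end{pf}

At every step of the construction in Subsection~\ref{descr_subs}, the index $\si$ is minimal
among the indices not yet used. By Propositions~\ref{initial_prp} and~\ref{step_prp},
every stage is covered by charts and every blowup locus is smooth.
This is (3) of Theorem~\ref{main_thm}.

After the last step no labels remain, and so the trees of the charts have no cuts.
Their models are affine spaces. Thus, the entire last stage is smooth.
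By ($B2$) and induction, the complement in $\ov\M$ of the substacks $\ov\M_{\si}$ used so far
is a dense open substack of the current stage. After the last step, this complement is
contained in $\ov\M^0$ by Proposition~\ref{initial_prp}. The last stage is therefore
$\wt\M^0$, and $\wt\M^0$ is smooth.

Any two total orderings extending $\prec$ are related by a sequence of transpositions
of consecutive elements $\si,\tau$ that are incomparable under~$\prec$. When such a pair
is reached, both of its elements are minimal among the remaining indices.
By (1) of Proposition~\ref{step_prp}, $Z_{\si}$ and $Z_{\tau}$ are disjoint.
In either order, the two steps amount to the blowup along $Z_{\si}\!\sqcup\!Z_{\tau}$ and
produce the same proper transforms. This completes the proof of (1) of
Theorem~\ref{main_thm}.

\subsection{Linear Subspaces}
\label{linear_subs}

We next prove (2) of Theorem~\ref{main_thm}. We can assume that $n'\!\ge\!1$.
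In this subsection, primes denote the objects associated with~$\P^{n'}$. In particular,
$X_T'\!\subset\!X_T$ is the subscheme on which $w_i\!\in\!\C^{n'}$ for all~$i$.
Let $\N$ and $\N'$ be corresponding stages of the two constructions. We claim that
\begin{equation}\label{cartesian_e}
\N'=\N\times_{\ov\M}\ov\M'
\end{equation}
and that $\N'$ is covered by {\it adapted} charts $U$ of $\N$. By this we mean that
$U'\!=\!U\!\times_{\N}\!\N'$ maps to $X_T'$ and is thereby a chart of $\N'$ with the same labels.

At the initial stage, let $u$ be a point of $\ov\M'$. Since $H$ does not contain $\P^{n'}$,
the coordinates in the proof of Proposition~\ref{initial_prp} can be chosen so that
$\P^{n'}$ is given by $z_j\!=\!0$ for $j\!>\!n'$. Then $U'$ is given by $h_j\!=\!0$ for
$j\!>\!n'$, i.e.~by $c,w_i\!\in\!\C^{n'}$. This is the chart which the same proof constructs
for~$\P^{n'}$.

Suppose the claim holds before the step $\si$. In an adapted chart, the two blowup loci are
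both empty or are both defined by the functions $x_e$ with $e\!\in\!R$.
Thus, $Z_{\si}'\!=\!Z_{\si}\!\cap\!\N'$ scheme-theoretically, and ($B2$) gives
a closed embedding
$$\Bl_{Z_{\si}'}\N'\lra\big(\Bl_{Z_{\si}}\N\big)\times_{\N}\N'.$$
Over the charts that miss $Z_{\si}$, nothing changes. For the other charts, note that
\eqref{subst_e} does not affect~$w$. The preimage of $X_T'$ in $V_e$ is therefore
$\C\!\times\!X_{T/e}'\!=\!V_e'$, and
$$U'\times_UU^e=U'\times_{X_T}V_e=U'\times_{X_T'}V_e'=(U')^e.$$
Hence the embedding is an isomorphism and the charts $U^e$ are adapted. This proves the claim.

At the last stage, \eqref{cartesian_e} identifies $\wt\M_{1,k}^0(\P^{n'},d)$ with
the preimage of $\ov\M_{1,k}(\P^{n'},d)$ in~$\wt\M^0$. Since it maps into
$\ov\M_{1,k}^0(\P^{n'},d)$, it is also the preimage of this smaller substack.

\subsection{Connectedness of the Fibers}
\label{fiber_subs}

Let $u\!:C\!\lra\!\Pn$ be a point of $\ov\M^0$, and let $p\!\in\!U$ be as in the proof of
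Proposition~\ref{initial_prp}. We call a point of a chart good if its image in the model is good.

We first show that $p$ is good. We can assume that $T$ has cuts, so that the core is contracted.
On each path $P_i$, take the edge that enters the first non-contracted component.
These edges form a cut~$N$. Each of them is the last edge of some path, since every
non-contracted component carries a leg. All $x_e$ vanish at $p$, and so $p\!\in\!U_N$.
At a point of $U$ with smooth domain, no $x_e$ vanishes, and \eqref{regroup_e} shows that the vectors
$v_e$ with $e\!\in\!N$ are linearly dependent. Since $p$ is in the closure of such points,
they are dependent at $p$ as well.

We now show, by descending induction on the stage $\N$, that the fiber of
$\wt\M^0\!\lra\!\N$ over a good point of a chart is nonempty and connected.
This is clear for the last stage. In general, let $F$ be this fiber and let $L$ be the fiber
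of the next blowup over the same point. If the chart misses the blowup locus, $L$ is a single
good point. Otherwise, by Lemma~\ref{good_lmm}, $L$ is a nonempty projective space and each
of its points is a good point of one of the charts~$U^e$. By the inductive assumption,
the proper morphism $F\!\lra\!L$ has nonempty connected fibers. Thus, $F$ is nonempty and
connected. Applying this to $p$, we obtain (4) of Theorem~\ref{main_thm}.

\subsection{Pushforwards of Line Bundles}
\label{sheaf_subs}

It remains to prove Corollary~\ref{sheaf_crl}. Let $u$ and $p\!\in\!U$ be as in the previous
subsection, and choose a general hypersurface of degree $a$ in~$\Pn$. After $U$ is replaced by
an \'etale neighborhood of $p$, the preimage of this hypersurface in $\cC_U$ is a sum of
disjoint sections $r_1,\ldots,r_{da}$ in the smooth locus, all disjoint from~$s$.
They meet the same components of $C$ as the sections $q_i$ do. By Lemma~\ref{omega_lmm},
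after shrinking $U$ we can write $\om|_{r_j}$ as $g_j$ times a generator, where
$$\{g_1,\ldots,g_{da}\}=\{\ze_1,\ldots,\ze_d\}.$$

Let $\wt U$ be one of the charts of $\wt\M^0$ obtained from $U$ by
Proposition~\ref{step_prp}. Its tree has an empty path, say the $l$-th one.
By~\eqref{factor_e}, $\ze_l$ divides every $\ze_i$ on~$\wt U$. It is not a zero divisor,
since $\wt U$ is smooth and the points with smooth domains are dense in it.
After division by $\ze_l$, the equation $\sum g_jw_j\!=\!0$ has a coefficient equal to~$1$.
By Lemma~\ref{residue_lmm}, the direct image of $\ev^*\O_{\Pn}(a)$ on $\wt U$ is thus free
of rank $1\!+\!(da\!-\!1)$. Since direct images commute with flat base change,
the corollary follows.

\end{document}
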